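\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}^3}
\newcommand{\DD}{\mathbb{D}}
\renewcommand{\S}{\mathbb{S}^2}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Lavrentiev gap is typical]{The Lavrentiev gap for harmonic maps into the sphere\\ is a typical property of boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

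\begin{document}

\begin{abstract}
Let $\cS$ be the set of smooth maps $\S\to\S$ of degree zero. Mazowiecka and Strzelecki showed that the boundary data which produce a Lavrentiev gap for the Dirichlet energy of maps $\BB\to\S$ are $W^{1,p}$-dense in $\cS$ for $p<2$, and asked whether such data are typical. We prove that there is $\sigma_1<1$ such that in every $W^{s,p}$ topology with $0<s\le 1$ and $\sigma_1<sp<2$, in particular in $H^{1/2}$ and in $W^{1,p}$ for all $1\le p<2$,
\begin{enumerate}
\item[(i)] the data for which the gap occurs and all minimizers have at least $N$ singular points form an open and dense subset of $\cS$;
\item[(ii)] a Baire generic element of the completion of $\cS$ has a unique (generalized) minimizer, whose singular points accumulate at every point of the boundary;
\item[(iii)] the distances of these singular points from the boundary have exponent of convergence exactly $2-sp$.
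\end{enumerate}
Neither restriction on $sp$ can be dropped. Density fails for $sp\ge2$, and for small $sp$ the data with a gap are dense but have empty interior.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with maps of the open unit ball $\BB\subset\R^3$ into the unit sphere which minimize the energy
\[
E(u)=\int_{\BB}|\nabla u|^2\,dx
\]
in the class $W^{1,2}_\vp(\BB,\S)$ of Sobolev maps with a given trace $\vp\in H^{1/2}(\S,\S)$. This class is never empty. We call such maps \emph{minimizers for $\vp$}, and we ask what they look like when $\vp$ is typical in the topological sense.

By the work of Schoen and Uhlenbeck \cite{SU1,SU2}, the singular set $\sing u$ of a minimizer is discrete in $\BB$, and it is finite if $\vp$ is smooth. Put
\begin{align*}
\cS&=\{\vp\in C^\infty(\S,\S)\colon \deg\vp=0\},\\
\cG_N&=\{\vp\in\cS\colon \text{every minimizer for $\vp$ has at least $N$ singular points}\}.
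\end{align*}
Although every $\vp\in\cS$ has smooth extensions, Hardt and Lin \cite{HL} discovered that all the sets $\cG_N$ are nonempty. According to Bethuel, Brezis and Coron \cite[Theorem~5]{BBC}, $\cG_1$ consists exactly of those $\vp\in\cS$ which exhibit the \emph{Lavrentiev gap}
\begin{equation}\label{gap}
\min_{W^{1,2}_\vp(\BB,\S)}E\;<\;\inf_{W^{1,2}_\vp(\BB,\S)\cap C^0(\overline{\BB})}E .
\end{equation}

Mazowiecka and Strzelecki \cite[Theorem 1.1]{MS} proved that the elements of $\cG_N$ with a unique minimizer are dense in $\cS$ in the $W^{1,p}$ topology for $1\le p<2$, but not for $p=2$. They left open whether this set contains a countable intersection of open and dense sets, in $H^{1/2}$ or in another topology.

Several related results have appeared since. Mazowiecka, Mi\'skiewicz and Schikorra \cite{MMS} extended the bound of Almgren and Lieb \cite{AL} for the number of singular points, and the stability theorem of Hardt and Lin \cite{HL2}, to data in $W^{s,p}$ with $s>\frac12$ and $sp\ge2$; see also S.~Li \cite{LiS}. They showed that no such bound exists for $sp<2$, and they gave examples of $W^{1,p}$ data, $p<2$, with infinitely many singular points. Detaille and Mazowiecka \cite{DM} proved that the data with \emph{several} minimizers are $W^{1,p}$-dense for $p<2$ as well, so density alone does not tell us which behavior is typical. The recent work of X.~Li \cite{LiX} uses the $C^\infty$ topology and addresses a different question, namely which tangent maps can occur for generic data.

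Our main result answers the question of \cite{MS} in $H^{1/2}$ and in the whole range of their theorem. It also covers topologies which are too weak to control the energy. Throughout, $0<s\le1$ and $1\le p<\infty$.

\begin{thm}\label{main}
There is an absolute constant $\sigma_1\in(0,1)$ with the following property. Let $\sigma_1<sp<2$, give $\cS$ the $W^{s,p}$ topology, and let $N\ge1$. Then
\begin{enumerate}
\item[(i)] $\cG_N$ is open and dense in $\cS$; in particular, so is the set of data satisfying \eqref{gap};
\item[(ii)] the set of those $\vp\in\cG_N$ which have exactly one minimizer is dense, and it is a countable intersection of open and dense subsets of $\cS$.
\end{enumerate}
\end{thm}

The space $\cS$ is not complete, so Baire category should be studied in its closure $X^{s,p}$ in $W^{s,p}(\S,\R^3)$. For $sp<2$ the degree of a smooth map can be changed at an arbitrarily small cost. Hence, by the density theorems of \cite{BZ,Esc,Mu}, we have $X^{1,p}=W^{1,p}(\S,\S)$ for $p<2$, and $X^{1/2,2}=H^{1/2}(\S,\S)$.

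For some $s,p$, for instance $s=p=1$, an element of $X^{s,p}$ need not have an extension of finite energy. We therefore call $u$ a \emph{generalized minimizer} for $\vp\in X^{s,p}$ if $u$ is an $L^2$ limit of minimizers for data $\psi_j\in X^{s,p}\cap H^{1/2}$ with $\psi_j\to\vp$ in $W^{s,p}$. Generalized minimizers always exist, they minimize the energy locally in $\BB$, and they include the ordinary minimizers when $\vp\in H^{1/2}$.

\begin{thm}\label{generic}
Let $\sigma_1<sp<2$.
\begin{enumerate}
\item[(i)] Every $\vp$ in a dense $G_\delta$ subset of $X^{s,p}$ has exactly one generalized minimizer $u$, and
\[
\sum_{a\in V\cap\,\sing u}(1-|a|)^\gamma=\infty
\]
for every $\gamma<2-sp$ and every open set $V\subset\R^3$ which meets $\S$.
\item[(ii)] The exponent is optimal. If $(s,p)\ne(1,1)$, then every generalized minimizer $u$ for every $\vp\in X^{s,p}$ satisfies
\[
\sum_{a\in\sing u}(1-|a|)^{2-sp}\le C(s,p)\,[\vp]_{s,p}^p .
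\]
If $s=p=1$, then $\sum_{a\in\sing u}(1-|a|)^\gamma<\infty$ for all $\gamma>1$.
\end{enumerate}
\end{thm}

Here $[\,\cdot\,]_{s,p}$ is the $W^{s,p}$ seminorm. Part (ii) is a weighted substitute for the Almgren--Lieb bound below the critical line $sp=2$. Since $W^{1,p}\cap L^\infty\subset H^{1/2}$ for $p>1$, we obtain a statement about ordinary minimizers.

\begin{cor}
A Baire generic map in $H^{1/2}(\S,\S)$ has exactly one minimizer $u$. The singular points of $u$ accumulate at every point of $\S$, and $\sum_{a\in\sing u}(1-|a|)^\gamma$ converges if and only if $\gamma\ge1$. The same holds in $W^{1,p}(\S,\S)$, $1<p<2$, with the condition $\gamma\ge2-p$.
\end{cor}

Scaling suggests that Theorem~\ref{main} should hold for all $sp<2$, and $\cG_N$ is indeed dense in this whole range (Lemma~\ref{dense}). Nevertheless, this guess is false.

\begin{thm}\label{sharp}
Give $\cS$ the $W^{s,p}$ topology.
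\begin{enumerate}
\item[(i)] If $sp\ge2$, then $\cG_1$ is not dense in $\cS$.
\item[(ii)] There is an absolute constant $\sigma_0>0$ such that for $sp<\sigma_0$ the data whose minimizer is unique and smooth are dense in $\cS$. Thus $\cG_1$ has empty interior.
\end{enumerate}
\end{thm}

For $s>\frac12$, part (i) is contained in \cite{MS,MMS}. We do not decide whether $\cG_N$ is open in the remaining range $\sigma_0\le sp\le\sigma_1$, which lies strictly below the line $sp=1$.

The main new ingredient is Theorem~\ref{limit}, which says that minimizers keep their boundary values in the limit as soon as $sp>\sigma_1$. When the topology controls the $H^{1/2}$ norm, this is a compactness statement of a familiar kind, cf.\ \cite[Section~6]{MMS}. In general, already in $W^{1,1}$, the energies are unbounded and a boundary layer could form. We exclude this by combining Hardy's inequality with a Caccioppoli inequality for the \emph{truncated} distance from a reference map. In Section~3 we produce many singular points at a controlled distance from the boundary, and prove Theorems~\ref{main} and~\ref{generic}. In Section~4 we show that for small $sp$ boundary layers do form and can remove all singularities.

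\smallskip
\noindent\emph{Notation.} $B(x,r)$ is an open ball in $\R^3$, and $e_3=(0,0,1)$. We write $d(x)$ for the distance from $x$ to the boundary of the domain $\Omega$ under consideration, which is always a ball or a half-space. For a part $D$ of a sphere and $s<1$ we set
\[
[g]_{s,p;D}^p=\int_D\int_D\frac{|g(x)-g(y)|^p}{|x-y|^{2+sp}}\,d\sigma\,d\sigma,\qquad [g]^p_{1,p;D}=\int_D|\nabla_Tg|^p\,d\sigma ,
\]
and we omit $D$ if $D=\S$. A map $u\in W^{1,2}(U,\S)$ is a \emph{minimizer in} a bounded open set $U$ if it has the least energy among the $\S$-valued maps in $u+W^{1,2}_0(U,\R^3)$. A \emph{local minimizer} in $\Omega$ is a map which is a minimizer in every $U\Subset\Omega$. We use Hardy's inequality for convex domains,
\begin{equation}\label{hardy}
\int_\Omega |g|^2d^{-2}\,dx\le4\int_\Omega|\nabla g|^2\,dx,\qquad g\in W^{1,2}_0(\Omega),
\end{equation}
and two interpolation inequalities on $\S$, see e.g.\ \cite{BM}:
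\begin{align}
\|g\|_{W^{s,p}}&\le C\|g\|_{L^p}^{1-s}\|g\|_{W^{1,p}}^s,\label{interp}\\
[g]_{t,p/t}^{p/t}&\le C[g]_{1,p}^p\qquad\text{if } |g|\le1,\ p>1,\ 0<t<1.\label{GN}
\end{align}
For $p=1$ and $s<1$ one may replace $W^{1,1}$ by $BV$ in \eqref{interp}.

\section{Keeping the singularities}

\subsection{Auxiliary propositions}
We collect the known facts about $\S$-valued minimizers that will be needed. None of them assumes a bound for the energy.

\begin{thm}\label{known}
Let $\Omega\subset\R^3$ be a ball or a half-space.
\begin{enumerate}
\item[(a)] \textup{(\cite{HKL}, \cite[Section 1]{AL}, \cite[Sections 5--6]{MMS})} Suppose that for each $U\Subset\Omega$ the maps $u_j$ are minimizers in $U$ for all large $j$. Then a subsequence converges strongly in $W^{1,2}_\loc(\Omega)$ to a local minimizer $u$.
\item[(b)] \textup{(\cite[Theorem 1.8]{AL})} Along such a subsequence, a point $a\in\Omega$ is singular for $u$ if and only if it is a limit of points $a_j\in\sing u_j$.
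\item[(c)] \textup{(\cite[Theorem 2.1]{AL})} Distinct singular points $a,b$ of a minimizer in $\BB$ satisfy $|a-b|\ge c\,d(a)$, with an absolute constant $c>0$.
\item[(d)] \textup{(\cite{SU2}, and \cite[Theorem 1.10]{AL} after scaling)} A minimizer in $\BB$ with smooth trace is smooth near $\S$, up to the boundary. Moreover, for each $L\ge0$ there is $c_L\in(0,1)$ with the following property. Let $q\in\partial\Omega$, let $r$ be at most the radius of $\Omega$, and let $u$ be a minimizer in $\Omega\cap B(q,r)$. If its trace $\psi$ on $\partial\Omega\cap B(q,r)$ is smooth and $|\nabla_T^i\psi|\le Lr^{-i}$ for $i=1,2,3$, then $u$ has no singular point in $B(q,c_Lr)$.
\item[(e)] \textup{(\cite[proof of Theorem 4.1]{AL}, \cite[Lemma 3.3]{MS})} If $u$ is a minimizer in $\BB$ and $0<t<1$, then $u|_{B(0,t)}$ is the only minimizer with its boundary values.
\end{enumerate}
\end{thm}

The next lemma is a form of the projection argument of Hardt, Kinderlehrer and Lin \cite{HKL}.

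\begin{lem}\label{proj}
Let $u$ be a minimizer in $U$, and let $w\in u+W_0^{1,2}(U,\R^3)$ satisfy $|w|\le1$. Then, with an absolute constant $C$,
\[
\int_U|\nabla u|^2\le\int_{\{|w|=1\}}|\nabla w|^2+C\int_{\{|w|<1\}}|\nabla w|^2 .
\]
\end{lem}

\begin{proof}
For $|a|<\frac12$ and $|y|\le1$, $y\neq a$, let $\Pi_a(y)$ be the point where the ray from $a$ through $y$ meets $\S$. Then $|D\Pi_a(y)|\le C|y-a|^{-1}$. Averaging over $a$, we find a point $a$ such that $\Pi_a(w)\in W^{1,2}(U,\S)$ and the energy of $\Pi_a(w)$ on $\{|w|<1\}$ is at most $C$ times that of $w$. On $\{|w|=1\}$ the two maps agree. Finally, $|\Pi_a(w)-w|\le C(1-|w|)\le C|w-u|$, so $\Pi_a(w)$ is an admissible competitor for $u$.
\end{proof}

\subsection{A truncated Caccioppoli inequality}
Part (a) of the following lemma is standard, cf.\ \cite{HKL}. The point of part (b) is that it ignores oscillations of small amplitude, whatever their energy is.

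\begin{lem}\label{cacc}
Let $u$ be a minimizer in $U$, let $\Phi\colon\R^3\to\S$ be Lipschitz with $|\nabla\Phi|\le\Lambda$, and let $\theta\in[0,\pi]$ be the geodesic distance between $u$ and $\Phi$. Let $\eta\ge0$ be a Lipschitz function. Then the following hold with an absolute constant $C$.
\begin{enumerate}
\item[(a)] If $\eta\theta\in W_0^{1,2}(U)$, then $\int_U\eta^2|\nabla u|^2\le C\int_U(\theta^2|\nabla\eta|^2+\Lambda^2\eta^2)$.
\item[(b)] If $0<k\le\frac14$, $f=(\theta-k)_+$ and $\eta f\in W_0^{1,2}(U)$, then
\[
\int_U\eta^2|\nabla f|^2\le C\int_U(f^2|\nabla\eta|^2+\Lambda^2\eta^2).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We begin with (b). Put $Z=|\nabla f|^2$ on $\{\theta\le\pi/3\}$ and $Z=|\nabla u|^2$ on $\{\theta>\pi/3\}$, so that $|\nabla f|^2\le2Z+2\Lambda^2$. We first show that
\begin{equation}\label{hole}
\int_{\{\zeta=1\}}Z\le C_0\int_{\{0<\zeta<1\}}Z+C_0\int_U f^2|\nabla\zeta|^2+C_0\Lambda^2|U\cap\{\zeta>0\}|
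\end{equation}
for every Lipschitz function $\zeta$ with $0\le\zeta\le1$ and $\zeta f\in W_0^{1,2}(U)$.

\smallskip\noindent\textsc{Step 1. The competitor.}
Where $0<\theta<\pi$, write $u=\Gamma(\theta)$, where $\Gamma(t)=\Phi\cos t+\nu\sin t$ and $\nu\perp\Phi$ is a unit vector. Let $g(\theta)=k$ for $\theta\le\pi/2$ and $g(\theta)=k\sin\theta$ for $\theta\ge\pi/2$. Fix a Lipschitz function $\chi\colon[0,\pi]\to[0,1]$ equal to $1$ on $[0,\pi/3]$ and to $0$ on $[\pi/2,\pi]$, and set
\[
w=\chi(\theta)\,\Gamma(\theta-\zeta f)+(1-\chi(\theta))\bigl((1-\zeta)u+\zeta\,\Gamma(g(\theta))\bigr).
\]
This is a Lipschitz function of $(u,\Phi,\zeta)\in\S\times\S\times[0,1]$ with an absolute constant. Indeed, for $\theta\le\pi/2$ we have $\Gamma(\theta-\zeta f)=\exp_\Phi\bigl((1-\zeta f/\theta)\exp_\Phi^{-1}u\bigr)$, and for $\theta\ge\pi/2$ we have $\Gamma(g(\theta))=\exp_\Phi\bigl(k(u-(u\cdot\Phi)\Phi)\bigr)$.

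Clearly $|w|\le1$. Since $f>\frac12$ on $\{\theta>\pi/3\}$, we also have $|w-u|\le4\zeta f$. Hence $w-u\in W_0^{1,2}(U)$, and $\nabla w=\nabla u$ a.e.\ on $\{\zeta=0\}\cup\{\theta\le k\}$.

\smallskip\noindent\textsc{Step 2. The set $\{k<\theta\le\pi/3\}$.}
Here $w=\Gamma(\tilde\theta)\in\S$ with $\tilde\theta=\theta-\zeta f$. Put $n=\Phi\times\nu$ and $b=\nu\cdot\nabla\Phi$, so that $|b|\le\Lambda$. Decomposing the derivatives along $\Gamma'$ and $n$, we get
\[
|\nabla w|^2=|\nabla\tilde\theta+b|^2+|n\cdot\nabla w|^2,\qquad |\nabla u|^2=|\nabla f+b|^2+|n\cdot\nabla u|^2 .
\]
Further, $w=\lambda_1u+\lambda_2\Phi$ with $\lambda_1=\sin\tilde\theta/\sin\theta\in[0,1]$ and $\lambda_2=\sin(\theta-\tilde\theta)/\sin\theta$. As $\sin\theta-\sin\tilde\theta\ge\frac12(\theta-\tilde\theta)$, we have $0\le\lambda_2\le2(1-\lambda_1)$. The vector $n$ is orthogonal to $u$ and $\Phi$, and therefore
\[
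|n\cdot\nabla w|\le\lambda_1|n\cdot\nabla u|+2(1-\lambda_1)\Lambda\le\max\{|n\cdot\nabla u|,2\Lambda\}.
\]
It follows that
\[
|\nabla w|^2-|\nabla u|^2\le|(1-\zeta)\nabla f-f\nabla\zeta+b|^2-|\nabla f+b|^2+4\Lambda^2 .
\]
The right-hand side is at most $C(Z+f^2|\nabla\zeta|^2+\Lambda^2)$, and a.e.\ on $\{\zeta=1\}$ it is at most $-\frac12Z+6\Lambda^2$.

\smallskip\noindent\textsc{Step 3. The set $\{\theta>\pi/3\}$.}
By Step 1, $|\nabla w|^2\le C(Z+f^2|\nabla\zeta|^2+\Lambda^2)$ on this set. Where in addition $\zeta=1$, we have $w=\Gamma(g(\theta))\in\S$. For fixed $\Phi$, this map of $u$ stretches lengths by at most $\max\{|g'|,\sin g/\sin\theta\}\le2k\le\frac12$. Thus $|\nabla w|\le\frac12|\nabla u|+C\Lambda$, and again $|\nabla w|^2-|\nabla u|^2\le-\frac12Z+C\Lambda^2$.

The inequality $|w|<1$ is possible only where $\theta>\pi/3$ and $0<\zeta<1$. Hence Lemma~\ref{proj} gives \eqref{hole}.

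\smallskip\noindent\textsc{Step 4. Integration.}
For $t,\tau>0$ use \eqref{hole} with $\zeta=\min\{1,(\eta-t)_+/(\tau t)\}$. Multiply by $2t$ and integrate over $t\in(0,\infty)$. By Fubini's theorem,
\[
\frac1{(1+\tau)^2}\int_U\eta^2Z\le2C_0\tau\int_U\eta^2Z+\frac{2C_0}\tau\int_U f^2|\nabla\eta|^2+C_0\Lambda^2\int_U\eta^2 .
\]
Taking for $\tau$ a small absolute constant, we obtain (b).

For (a), take $w=(1-\zeta)u+\zeta\Phi$. Lemma~\ref{proj} gives \eqref{hole} with $Z=|\nabla u|^2$ and $f=\theta$, and Step 4 applies without change.
\end{proof}

By Lemma~\ref{cacc}(b) and \eqref{hardy}, there is an absolute constant $A\ge4$ such that
\begin{equation}\label{H}
\int_\Omega\eta^2f^2d^{-2}\le A\int_\Omega(f^2|\nabla\eta|^2+\Lambda^2\eta^2)
\end{equation}
whenever $u$ is a local minimizer in $\Omega$ and $\eta\geq 0$ is Lipschitz with compact support in $\Omega$. We fix
\[
\delta=\frac1{2\sqrt A}\le\frac14,\qquad\beta=1+2\delta,\qquad\sigma_1=2-\beta=1-2\delta .
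\]

\subsection{Passing to the limit in the boundary condition}
We shall also apply the next theorem after a blow-up at the boundary, so we let the domain vary. Write $\Omega_R=B(Re_3,R)$ for $1\le R<\infty$, and $\Omega_\infty=\{x_3>0\}$.

\begin{thm}\label{limit}
Let $s<1$ and $sp>\sigma_1$, and let $\Phi\colon\R^3\to\S$ be Lipschitz. Let $R_j\in[1,\infty)$ converge to $R\in[1,\infty]$, and let $u_j$ be minimizers in $\Omega_{R_j}$ whose traces satisfy
\[
\|u_j-\Phi\|_{W^{s,p}(D_j)}\to0,\qquad D_j=\partial\Omega_{R_j}\cap B(0,5).
\]
Then a subsequence converges in $W^{1,2}_\loc(\Omega_R)$ to a map $u$ which has finite energy in $\Omega_R\cap B(0,3)$, is a minimizer there, and has trace $\Phi$ on $\partial\Omega_R\cap B(0,3)$.
\end{thm}

\begin{proof}
By Theorem~\ref{known}(a) we may assume that $u_j$ converges to a local minimizer $u$. Let $\theta_j$ and $\theta$ be the geodesic distances of $u_j$ and $u$ from $\Phi$, and let $|\nabla\Phi|\le\Lambda$. Fix $k\in(0,\frac14]$ and $h>0$.

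\smallskip\noindent\textsc{Step 1.} \emph{For each $j$ there are at most countably many balls $B(x_i,r_i)$, centered on $\partial\Omega_{R_j}$, such that $\theta_j\le k$ a.e.\ on $\partial\Omega_{R_j}\cap B(0,4)$ outside their union, and $\eps_j:=\sum_ir_i^\beta\to0$ as $j\to\infty$.}

Put $g_j=u_j-\Phi$ on $D_j$ and
\[
G_j(x)=|g_j(x)|^p+\int_{D_j}\frac{|g_j(x)-g_j(y)|^p}{|x-y|^{2+sp}}\,d\sigma(y).
\]
Let $x\in D_j\cap B(0,4)$ be a Lebesgue point of $g_j$. For $r\le1$ the cap $D(x,r)=D_j\cap B(x,r)$ has area $\pi r^2$. Suppose that
\begin{equation}\label{morrey}
\int_{D(x,r)}G_j\,d\sigma\le Mr^\beta\qquad\text{for all } r\le1 .
\end{equation}
By Jensen's inequality, the mean oscillation of $g_j$ on $D(x,r)$ is then at most $C(Mr^{sp-\sigma_1})^{1/p}$, and the mean of $|g_j|$ on $D(x,1)$ is at most $M^{1/p}$. Summing over dyadic radii gives $|g_j(x)|\le CM^{1/p}$. We fix $M=M(k,s,p)>0$ so small that this implies $\theta_j(x)\le k$. By Vitali's lemma, the points where \eqref{morrey} fails are covered by balls with $\sum r_i^\beta\le5^\beta M^{-1}\int_{D_j}G_j\,d\sigma$, and this tends to $0$.

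\smallskip\noindent\textsc{Step 2. A weighted estimate.}
We fix $j$ and work in $\Omega_{R_j}$, with $f=(\theta_j-k)_+$. Let $\eta_0\in C_c^\infty(B(0,4))$ be a fixed function with $0\le\eta_0\le1$ and $\eta_0=1$ on $B(0,3)$. Set
\[
\chi=\inf_i\min\Bigl\{1,\Bigl(\frac{|x-x_i|}{r_i}-1\Bigr)_+\Bigr\},\quad
\xi_t=\min\Bigl\{1,\Bigl(\frac dt-1\Bigr)_+\Bigr\},\quad
\rho=\min\Bigl\{1,\frac dh\Bigr\}^\delta
\]
(with $\chi=1$ if there are no balls). A compact subset of $\Omega_{R_j}$ meets only finitely many of the balls $B(x_i,2r_i)$. Hence $\chi$ is locally Lipschitz in $\Omega_{R_j}$, and
\begin{equation}\label{chi}
\int d^{2\delta}|\nabla\chi|^2\le C\sum_ir_i^{1+2\delta}=C\eps_j .
\end{equation}
Apply \eqref{H} with $\eta=\rho\eta_1$, where $\eta_1=\eta_0\chi\xi_t$. Since $|\nabla\rho|\le\delta\rho/d$ and $2A\delta^2=\frac12$, the term containing $\nabla\rho$ can be absorbed, and
\begin{equation}\label{absorbed}
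\int\rho^2\eta_1^2f^2d^{-2}\le4A\int\rho^2(f^2|\nabla\eta_1|^2+\Lambda^2\eta_1^2).
\end{equation}

We now let $t\to0$. The function $F=\eta_0\chi f$ satisfies $\int d^{2\delta}|\nabla F|^2<\infty$, by \eqref{chi} and because $u_j$ has finite energy. By Step 1, $F$ tends to $0$ at the boundary along almost every radius of $\Omega_{R_j}$. On such a radius, parametrized by the distance from the boundary, the Schwarz inequality gives $|F(r)|^2\le2r^{1-2\delta}\int_0^r\tau^{2\delta}|F'(\tau)|^2d\tau$. Consequently
\[
\int\rho^2F^2|\nabla\xi_t|^2\le Ch^{-2\delta}t^{2\delta-2}\int_{\{d<2t\}}F^2\le Ch^{-2\delta}\int_{\{d<2t\}}d^{2\delta}|\nabla F|^2\longrightarrow0
\]
as $t\to0$. Since $f\le\pi$, \eqref{chi} and \eqref{absorbed} yield
\begin{equation}\label{weighted}
\int_{\Omega_{R_j}}\rho^2\eta_0^2\chi^2(\theta_j-k)_+^2\,d^{-2}\le C(1+\Lambda^2)+Ch^{-2\delta}\eps_j ,
\end{equation}
with $C$ independent of $j$, $h$ and $k$.

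\smallskip\noindent\textsc{Step 3. The trace of $u$.}
On any compact subset of $\Omega_R$ we have $\chi=1$ for large $j$, and the distance functions converge uniformly. We let first $j\to\infty$ in \eqref{weighted}, and then $h,k\to0$. This gives
\[
\int_{\Omega_R}\eta_0^2\theta^2d^{-2}\le C(1+\Lambda^2).
\]
From now on $d$ and $\xi_t$ refer to $\Omega_R$. Since $|\nabla\xi_t|\le2/d$, Lemma~\ref{cacc}(a) with $\eta=\eta_0\xi_t$ and $t\to0$ shows that $\int\eta_0^2|\nabla u|^2<\infty$. These two bounds imply that $\xi_t\eta_0(u-\Phi)\to\eta_0(u-\Phi)$ in $W^{1,2}(\Omega_R)$. Thus $\eta_0(u-\Phi)\in W^{1,2}_0(\Omega_R)$, and $u$ has the asserted trace.

\smallskip\noindent\textsc{Step 4. Minimality.}
Let $U=\Omega_R\cap B(0,3)$, and let $v\in u+W_0^{1,2}(U)$ take values in $\S$. We apply Lemma~\ref{proj} in $U\cap\{d>t\}\Subset\Omega_R$ to $w=u+\xi_t(v-u)$ and get
\[
\int_{U\cap\{d>t\}}|\nabla u|^2\le\int_U|\nabla v|^2+C\int_{U\cap\{d<2t\}}\bigl(|\nabla u|^2+|\nabla v|^2+|v-u|^2d^{-2}\bigr).
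\]
By \eqref{hardy}, the last integral tends to $0$ with $t$.
\end{proof}

\begin{cor}\label{stab}
Let $sp>\sigma_1$ and $\vp\in\cS$. If $\psi_j\in H^{1/2}(\S,\S)$ converge to $\vp$ in $W^{s,p}$, and $u_j$ is a minimizer for $\psi_j$, then a subsequence of $u_j$ converges in $W^{1,2}_\loc(\BB)$ to a minimizer for $\vp$.
\end{cor}

\begin{proof}
Decreasing $s$ slightly if necessary, we may assume that $s<1$. As $\deg\vp=0$, the map $\vp$ has a Lipschitz extension $\Phi\colon\R^3\to\S$. After a translation, Theorem~\ref{limit} applies with $R_j=1$, and $\overline{\Omega}_1\subset B(0,3)$.
\end{proof}

A second consequence is the weighted bound for the singular set. As in \cite{AL,MMS}, we charge each singular point to the boundary energy of a nearby cap.

\begin{thm}\label{law}
Let $sp>\sigma_1$ and $(s,p)\ne(1,1)$. If $u$ is a minimizer in $\BB$ with trace $\psi\in W^{s,p}$, then
\[
\sum_{a\in\sing u}d(a)^{2-sp}\le C(s,p)[\psi]_{s,p}^p .
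\]
\end{thm}

\begin{proof}
By \eqref{GN}, the case $(1,p)$ follows from the case $(\frac12,2p)$. So let $s<1$, and fix $t<s$ with $tp>\sigma_1$. Let $c_0$ be the constant of Theorem~\ref{known}(d) for $L=0$. For $a\in\sing u$ let $q_a$ be a nearest point of $\S$, and put
\[
r_a=\min\{1,2d(a)/c_0\},\qquad D_a=\S\cap B(q_a,5r_a).
\]
The numbers $r_a$ and $d(a)$ are comparable. We claim that
\begin{equation}\label{charge}
[\psi]_{t,p;D_a}^p\ge c(t,p)\,r_a^{2-tp},\qquad c(t,p)>0 .
\end{equation}

If not, there are minimizers with traces $\psi_j$ and singular points $a_j$ such that $r_{a_j}^{tp-2}[\psi_j]^p_{t,p;D_{a_j}}\to0$. Move $q_{a_j}$ to the origin, rotate, and dilate by $R_j=1/r_{a_j}$. We obtain minimizers $u_j$ in $\Omega_{R_j}$ with $[u_j]_{t,p;D_j}\to0$, which are singular at points $\tau_je_3$ with $c_0/2\le\tau_j\le1$. By Jensen's inequality, the $L^p(D_j)$ distance of $u_j$ from its mean value on $D_j$ tends to $0$. Hence a subsequence satisfies the assumptions of Theorem~\ref{limit} in $W^{t,p}$, with a constant $\Phi\in\S$. We may also assume that $\tau_j\to\tau$, and then the limit map is singular at $\tau e_3$ by Theorem~\ref{known}(b).

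If $R_j=1$ for all large $j$, the limit is a minimizer in $\Omega_1$ with constant trace, so it is constant, a contradiction. Otherwise $\tau=c_0/2$, which contradicts Theorem~\ref{known}(d) with $r=1$. This proves \eqref{charge}.

Summing \eqref{charge}, we get
\[
\sum_ad(a)^{2-sp}\le C\int_{\S}\int_{\S}\frac{|\psi(x)-\psi(y)|^p}{|x-y|^{2+tp}}\sum_{a\colon x,y\in D_a}d(a)^{-(s-t)p}\,d\sigma\,d\sigma .
\]
The points $a$ in the inner sum satisfy $d(a)\ge c|x-y|$ and $|a-x|\le Cd(a)$. By Theorem~\ref{known}(c), only a bounded number of them have $d(a)$ in any given dyadic interval. So the inner sum is at most $C|x-y|^{-(s-t)p}$, and the theorem follows.
\end{proof}

\section{Construction of the residual set}

\subsection{Inserting bubbles}
Forcing singular points by small bubbles in the boundary map goes back to \cite{HL} and \cite[Theorem~4.3]{AL}, and it is also the method of \cite{MS}. We use bubbles of a large fixed degree. Each of them then creates a singular point at its own scale, whatever the boundary map is elsewhere.

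Fix $\vp\in\cS$ and a Lipschitz extension $\Phi\colon\R^3\to\S$ which is smooth on $\overline{\BB}$. Since the ball is contractible, there is a smooth map $O\colon\overline{\BB}\to SO(3)$ with $\Phi=Oe_3$. Let $m$ be a positive integer, and let $\omega\colon\R^2\to\S$ be a smooth map of degree $m$ which equals $e_3$ for $|y|\ge\frac12$.

\begin{defi}
Let $q\in\S$ and $0<r\le\frac14$. A map $\psi\in C^\infty(\S,\S)$ carries a bubble of size $r$ at $q$ if
\[
\psi(x)=O(x)\,\omega(Px/r)\qquad\text{for } x\in\S\cap B(q,4r),
\]
where $P$ is the orthogonal projection onto $q^\perp$ followed by a linear isometry onto $\R^2$.
\end{defi}

Such a map equals $\vp$ for $r\le|x-q|<4r$. The isometry may have either orientation.

\begin{lem}\label{bubble}
If $m$ is a sufficiently large absolute constant, there are $r_0,c>0$, depending on $\Phi$, $O$ and $\omega$, with the following property. If $\psi$ carries a bubble of size $r\le r_0$ at $q$, then every minimizer $u$ for $\psi$ has a singular point $a\in B(q,3r)$ with $d(a)\ge cr$.
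\end{lem}

\begin{proof}
Let $T=\BB\cap\{2r<|x-q|<3r\}$. Apply Lemma~\ref{cacc}(a) in $\BB$ with a function $0\le\eta\le1$ which equals $1$ on $T$, vanishes outside $\{r<|x-q|<4r\}$, and satisfies $|\nabla\eta|\le1/r$. For $v=O^{-1}u$ and small $r_0$ we obtain
\[
\int_T|\nabla v|^2\le C_*r,
\]
where $C_*$ is an absolute constant; the terms involving $\nabla\Phi$ and $\nabla O$ are of order $r^3$. We take $m>C_*/8\pi$.

Suppose that $u$ has no singular point in $B(q,3r)$. For $2r<t<3r$ the map $v$ is then smooth on the closure of $\BB\cap B(q,t)$, so it has degree zero on the boundary of this set. This boundary consists of two caps, and $v=e_3$ on their common circle. On the cap $\S\cap B(q,t)$ the degree of $v$ is $\pm m$, so on the cap $\BB\cap\partial B(q,t)$ it is $\mp m$. Since $|\nabla_Tv|^2$ is at least twice the modulus of the Jacobian, the energy of $v$ on the second cap is at least $8\pi m$. Integrating in $t$, we get $8\pi mr\le C_*r$, a contradiction.

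Let $a\in B(q,3r)$ be a singular point. If $d(a)<r/2$, the nearest boundary point $q_a$ satisfies $B(q_a,r/2)\subset B(q,4r)$. In this ball $|\nabla_T^i\psi|\le Lr^{-i}$ for $i=1,2,3$, with $L$ depending only on $O$ and $\omega$. Theorem~\ref{known}(d) gives $d(a)\ge c_Lr/2$.
\end{proof}

For a local minimizer $u$ in $\BB$, an open set $V\subset\R^3$ and $\gamma\ge0$, write
\[
\Sigma_{\gamma,V}(u)=\sum_{a\in V\cap\,\sing u}d(a)^\gamma\in[0,\infty].
\]

\begin{lem}\label{dense}
Let $0\le\gamma<2-sp$ and $N\ge0$, and let $V$ be an open set which meets $\S$. The maps $\psi\in\cS$ all of whose minimizers satisfy $\Sigma_{\gamma,V}(u)>N$ are $W^{s,p}$-dense in $\cS$.
\end{lem}

\begin{proof}
Let $\vp\in\cS$, fix $\gamma<\gamma'<2-sp$, and put $M=\lceil r^{-\gamma'}\rceil$. As $\gamma'<2$, for small $r$ there are $2M$ disjoint balls $B(q_i,4r)\subset V$ with centers on $\S$. Let $\psi$ carry a bubble of size $r$ at each $q_i$, with $M$ bubbles of each orientation, and let $\psi=\vp$ elsewhere. Then $\deg\psi=\deg(O^{-1}\psi)=0$. We have
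\[
\|\psi-\vp\|_{L^p}^p\le CMr^2,\qquad\|\psi-\vp\|^p_{W^{1,p}}\le CMr^{2-p},
\]
so by \eqref{interp}, $\|\psi-\vp\|^p_{W^{s,p}}\le CMr^{2-sp}\to0$ as $r\to0$. On the other hand, by Lemma~\ref{bubble} every minimizer $u$ for $\psi$ satisfies $\Sigma_{\gamma,V}(u)\ge2M(cr)^\gamma$, and this tends to infinity.
\end{proof}

\subsection{The category argument}

\begin{proof}[Proof of Theorems \ref{main} and \ref{generic}]
Let $\cK$ be the set of all local minimizers in $\BB$, with the $L^2$ metric. By Theorem~\ref{known}(a), $\cK$ is compact, and convergence in $\cK$ implies convergence in $W^{1,2}_\loc(\BB)$. By Theorem~\ref{known}(b), every function $\Sigma_{\gamma,V}$ is lower semicontinuous on $\cK$.

Write $X=X^{s,p}$, and let $\cM(\vp)\subset\cK$ be the set of generalized minimizers for $\vp\in X$. By definition, the graph of $\cM$ is the closure in $X\times\cK$ of the set of pairs $(\psi,u)$ in which $u$ is a minimizer for $\psi$. As $\cK$ is compact and $\cS$ is dense in $X$, each set $\cM(\vp)$ is compact and nonempty. Compactness also shows that $\{\vp\colon\cM(\vp)\subset\mathcal O\}$ is open in $X$ for every open $\mathcal O\subset\cK$. It follows that the sets
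\[
\mathcal A(\gamma,V,N)=\{\vp\colon\Sigma_{\gamma,V}>N\text{ on }\cM(\vp)\},\qquad
\mathcal U_n=\{\vp\colon\diam\cM(\vp)<1/n\}
\]
are open in $X$.

The assumption $sp>\sigma_1$ enters through Corollary~\ref{stab}: \emph{for $\vp\in\cS$, the set $\cM(\vp)$ consists precisely of the ordinary minimizers for $\vp$.} Hence, by Lemma~\ref{dense}, $\cS\cap\mathcal A(\gamma,V,N)$ is dense in $\cS$ whenever $0\le\gamma<2-sp$ and $V$ meets $\S$. Since $\cG_N=\cS\cap\mathcal A(0,\R^3,N-1)$, this proves Theorem~\ref{main}(i).

For the same reason, $\cS\cap\bigcap_n\mathcal U_n$ is the set of data in $\cS$ with a unique minimizer. It is dense in $\cS$, by the argument of \cite[Theorem 4.1]{AL}. Indeed, let $u$ be a minimizer for $\vp\in\cS$. As $t\nearrow1$, the maps $x\mapsto u(tx)$, $x\in\S$, eventually belong to $\cS$ and converge to $\vp$ in $C^1$, and each of them has a unique minimizer; see Theorem~\ref{known}(d) and (e). As $\cG_N$ is open and dense, the set $\bigcap_n(\cG_N\cap\mathcal U_n)$ is dense in $\cS$. This is Theorem~\ref{main}(ii).

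Now intersect all the sets $\mathcal U_n$ and all the sets $\mathcal A(\gamma,V,N)$, where $\gamma\in[0,2-sp)$ is rational, $N$ is a positive integer, and $V$ is a ball with rational center and radius which meets $\S$. These sets are open and dense in the complete space $X$. By Baire's theorem their intersection is a dense $G_\delta$ set, and its elements have the properties stated in Theorem~\ref{generic}(i).

Finally, the estimate of Theorem~\ref{law} passes to generalized minimizers by lower semicontinuity. If $s=p=1$, we apply it in the spaces $W^{t,1}\supset W^{1,1}$ with $\sigma_1<t<1$. This proves Theorem~\ref{generic}(ii).
\end{proof}

\begin{rem}
For $\sigma_1<sp<2$, the data with several minimizers form a meagre subset of $X^{s,p}$, although for $s=1$ they are dense by \cite{DM}. The data in $\cS$ having a minimizer with exactly $N$ singular points lie outside $\cG_{N+1}$, so they are nowhere dense. Thus ``at least $N$'' cannot be replaced by ``exactly $N$'' in Theorem~\ref{main}.
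\end{rem}

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(i)}]
If $sp\ge2$, every term of the sum in Theorem~\ref{law} is at least $1$. So no minimizer has a singular point if $[\psi]_{s,p}$ is small, and $\cG_1$ misses a neighborhood of the constant maps.
\end{proof}

\section{Removing the singularities in weaker topologies}

It remains to prove Theorem~\ref{sharp}(ii). We construct smooth, almost harmonic maps which stay close to $e_3$ inside the ball and reach the desired boundary values within a thin layer. The gradient in this layer is small compared with $1/d$, which leaves no room for singularities.

\subsection{Auxiliary propositions}
The first lemma corrects an approximate solution. Its last step, the use of Hardy's inequality to prove minimality, is a classical device; cf.\ J\"ager and Kaul \cite{JK}.

\begin{lem}\label{correct}
There is an absolute constant $\kappa_0\in(0,1)$ with the following property. If $v\in C^\infty(\overline{\BB},\S)$ satisfies
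\[
d\,|\nabla v|\le\kappa_0,\qquad d^{4/3}\bigl|\Delta v+|\nabla v|^2v\bigr|\le\kappa_0\qquad\text{in }\BB,
\]
then $v|_{\S}$ has exactly one minimizer, and this minimizer is smooth.
\end{lem}

\begin{proof}
For $w\in C^1(\BB)$ put $\|w\|=\sup(d^{-2/3}|w|+d^{1/3}|\nabla w|)$, and let $G$ be the Green operator of $-\Delta$ in $\BB$. We have $-\Delta(1-|x|^2)^{2/3}\ge\frac89(1-|x|^2)^{-4/3}$. The maximum principle and the interior gradient estimate therefore give
\[
\|Gg\|\le C_1\sup d^{4/3}|g|\qquad\text{for } g\in C^0(\BB),
\]
with an absolute constant $C_1\ge1$. Set $\kappa=1/(16C_1)$ and $\kappa_0=\kappa/(2C_1)$.

Let $\mathcal N(w)=\Delta v+|\nabla(v+w)|^2(v+w)$. If $\|w\|\le\kappa$, then $|v+w|\le2$ and $|\nabla(v+w)|\le2\kappa/d$. So for $\|w\|,\|w'\|\le\kappa$,
\[
|\mathcal N(w)-\mathcal N(w')|\le\frac{8\kappa}d|\nabla(w-w')|+\frac{4\kappa^2}{d^2}|w-w'|\le8\kappa\,d^{-4/3}\|w-w'\| .
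\]
Also $\|G\mathcal N(0)\|\le\kappa/2$. Thus $G\mathcal N$ maps $\{\|w\|\le\kappa\}$ into itself with Lipschitz constant $\frac12$, and it has a fixed point $w$. Since $\|w\|<\infty$, we have $w\in W_0^{1,2}(\BB)$. The map $u=v+w$ solves $-\Delta u=|\nabla u|^2u$, and it is smooth in $\BB$ by elliptic regularity.

The function $z=1-|u|^2$ satisfies $-\Delta z=2|\nabla u|^2z$ and $|z|\le3d^{2/3}$. Hence $z=G(2|\nabla u|^2z)$, and $\sup d^{-2/3}|z|\le8C_1\kappa^2\sup d^{-2/3}|z|$. So $z=0$, that is, $u$ takes values in $\S$.

Let $u+\zeta$ be any map in $W^{1,2}(\BB,\S)$ with the same trace. Then $2u\cdot\zeta=-|\zeta|^2$, and the equation for $u$ together with \eqref{hardy} gives
\[
E(u+\zeta)-E(u)=\int_{\BB}\bigl(|\nabla\zeta|^2-|\nabla u|^2|\zeta|^2\bigr)\ge(1-16\kappa^2)\int_{\BB}|\nabla\zeta|^2 .
\]
Therefore $u$ is the only minimizer. It is smooth up to the boundary by Theorem~\ref{known}(d).
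\end{proof}

The second lemma provides the profile of the layer. It is a harmonic phase with mean value zero, whose boundary values $\lambda$ and $\lambda-2\pi$ represent the same point of the circle. Covering maps were used to build inner functions with small hyperbolic derivative by Aleksandrov, Anderson and Nicolau \cite{AAN}. Lower bounds of the type \eqref{nondeg} below are studied by Ivrii and Nicolau \cite{IN}.

\begin{lem}\label{profile}
For each $\kappa\in(0,1)$ there is $\alpha\in(0,1)$ with the following property. For every $\lambda\in(0,\pi]$ there is a harmonic function $h(x,y)$ on $\{y>0\}\subset\R^2$, $2\pi$-periodic in $x$, such that
\begin{gather}
y|\nabla h|\le\kappa,\qquad|h|+y|\nabla h|\le C\min\{1,1/y\},\label{h1}\\
\int_0^{2\pi}|e^{ih(x,y)}-e^{i\lambda}|\,dx\le4\pi y^\alpha\qquad\text{for }0<y\le1.\label{h2}
\end{gather}
\end{lem}

\begin{proof}
All hyperbolic metrics have curvature $-1$. For a holomorphic self-map $I$ of the unit disc $\DD$, let $I^*(z)=(1-|z|^2)|I'(z)|/(1-|I(z)|^2)$ be the hyperbolic norm of its derivative.

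\smallskip\noindent\textsc{Step 1.} \emph{There is a holomorphic $I\colon\DD\to\DD$ with $I(0)=0$ and $I^*\le\kappa/2$, such that}
\begin{equation}\label{nondeg}
\int_{\mathcal B}(I^*)^2\,dA_{\rm hyp}\ge c(\kappa,\varrho)>0\quad\text{\emph{for every hyperbolic disc $\mathcal B$ of radius $\varrho$.}}
\end{equation}

Take a nonconstant holomorphic map with a branch point between two compact Riemann surfaces of genus at least two. An example is the map from the Fermat curve of degree $8$ to the Fermat curve of degree $4$ which squares the coordinates. Lift it to a map $J\colon\DD\to\DD$ of the universal covers. As $J$ has a critical point, $J^*<1$ by the Schwarz--Pick lemma. The function $J^*$ is invariant under a cocompact group, so $\sup J^*<1$.

Let $\mathcal F$ be the family of all maps $M_1\circ J\circ M_2$ which fix $0$, where $M_1,M_2$ are automorphisms of $\DD$. By the equivariance of $J$, we may always take $M_2(0)$ in a fixed compact set, and then $M_1^{-1}(0)=J(M_2(0))$ lies in a compact set too. So $\mathcal F$ is compact under locally uniform convergence. The family $\mathcal F^n$ of compositions of $n$ members of $\mathcal F$ is also compact, and it consists of nonconstant maps. Hence \eqref{nondeg} holds uniformly on $\mathcal F^n$ for the disc centered at $0$.

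Choose $n$ with $(\sup J^*)^n\le\kappa/2$, and any $I\in\mathcal F^n$. Inserting automorphisms between the factors, we see that every map $M_1\circ I\circ M_2$ which fixes $0$ belongs to $\mathcal F^n$. This gives \eqref{nondeg} for all centers.

\smallskip\noindent\textsc{Step 2.}
Let $F$ map $\DD$ conformally onto the strip $\{\lambda-2\pi<\operatorname{Re}w<\lambda\}$, with $F(0)=0$. For $z=x+iy$ set
\[
h=\operatorname{Re}F(I(e^{iz})),\qquad S=\sin\frac{\lambda-h}2\in(0,1],\qquad K=I^*(e^{iz})\frac y{\sinh y}.
\]
The function $K$ is the hyperbolic norm of the derivative of $z\mapsto I(e^{iz})$. The hyperbolic metric of the strip has density $1/(2S)$ at the points with real part $h$. Thus
\begin{equation}\label{gradh}
y|\nabla h|=2SK .
\end{equation}
In particular, $|\nabla h|\le\kappa/\sinh y$. Since $|h|<2\pi$ and $h\to0$ as $y\to\infty$, \eqref{h1} follows.

\smallskip\noindent\textsc{Step 3.}
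Let $V=\sqrt S$. As a function of $h$, it has second derivative $-\frac1{16}S^{-3/2}(1+S^2)$. Since $h$ is harmonic, \eqref{gradh} gives
\[
-\Delta V\ge\frac{K^2}{4y^2}\,V,\qquad|\nabla\log V|\le\frac1{2y}.
\]
Let $0<y\le1$ and $W=(x,x+y)\times(y,2y)$. On $W$ the function $V$ is comparable with $V(x,y)$. The map $e^{iz}$ is injective on $W$, and the image of $W$ contains a hyperbolic disc whose radius is an absolute constant. By \eqref{nondeg} and a change of variables,
\[
\int_W(-\Delta V)\ge\alpha V(x,y),
\]
where $\alpha\in(0,1)$ depends only on $\kappa$.

The function $\mu(y)=\int_0^{2\pi}V(x,y)\,dx$ is positive and concave on $(0,\infty)$, so $\mu'\ge0$. Integrating the last inequality in $x$, we get
\[
y\mu'(y)\ge y\bigl(\mu'(y)-\mu'(2y)\bigr)\ge\alpha\mu(y).
\]
Hence $\mu(y)\le\mu(1)y^\alpha\le2\pi y^\alpha$ for $y\le1$. As $|e^{ih}-e^{i\lambda}|=2S\le2V$, this proves \eqref{h2}.
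\end{proof}

\subsection{Construction of the boundary layer}

\begin{proof}[Proof of Theorem \ref{sharp}\textup{(ii)}]
Let $\alpha$ be given by Lemma~\ref{profile} for $\kappa=\kappa_0/4$, and put
\[
\sigma_0=\frac\alpha{10+\alpha}.
\]
Let $\sigma=sp<\sigma_0$ and $\vp\in\cS$. For uniformly bounded maps, convergence in $W^{\sigma,1}$ implies convergence in $W^{s,p}$, because the two seminorms have the same kernel. It is therefore enough to approximate $\vp$ in $W^{\sigma,1}$.

We use the coordinates $y=(y_1,y_2,y_3)$ given by a M\"obius transformation of $\BB$ onto $\{y_3>0\}$. They satisfy $|dy|/y_3=2|dx|/(1-|x|^2)$. Hence, for a function $H$ supported in a fixed bounded set of the variable $y$,
\begin{equation}\label{coord}
d\,|\nabla_xH|\le2y_3|\nabla_yH|,\qquad d^{4/3}|\Delta_xH|\le Cy_3^{4/3}\bigl(|\Delta_yH|+|\nabla_yH|\bigr).
\end{equation}

\smallskip\noindent\textsc{Step 1. Reduction to step functions.}
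Divide $[-n,n]^2\subset\{y_3=0\}$ into squares $Q$ of side $1/n$. Let $\vp_n$ be equal on each $Q$ to the value of $\vp$ at the center of $Q$, and equal to $e_3$ elsewhere. Then $\vp_n\to\vp$ in $L^1(\S)$.

These maps are bounded in $BV(\S)$. Indeed, a jump across an interior edge of $Q$ contributes at most $C(\vp)$ times the spherical area of $Q$, and the outer boundary has bounded spherical length. By \eqref{interp}, $\vp_n\to\vp$ in $W^{\sigma,1}$. So it suffices to approximate a fixed $\vp_n$. From now on constants may depend on $\vp_n$.

\smallskip\noindent\textsc{Step 2. The approximate solution.}
Let $\eps>0$ be small, and put $\ell=\eps^9$. On a square $Q$ where $\vp_n\ne e_3$, write
\[
\vp_n=e_3\cos\lambda+\nu\sin\lambda,\qquad\lambda\in(0,\pi],\quad\nu\perp e_3,\quad|\nu|=1,
\]
and let $h$ be the function of Lemma~\ref{profile} for this $\lambda$. Choose a smooth function $0\le\chi\le1$ with compact support in $\operatorname{int}Q\times[0,1)$, such that $|\nabla^i\chi|\le C\eps^{-i}$ for $i=1,2$, and $\chi=1$ at the points of $Q\times\{0\}$ whose distance from $\partial Q$ is at least $\eps$. On $Q\times[0,1)$ define
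\[
H(y)=\chi(y)\,h\Bigl(\frac{y_1}\ell,\frac{y_3}\ell+\eps\Bigr),\qquad v_\eps=e_3\cos H+\nu\sin H .
\]
Do this for every such square, and let $v_\eps=e_3$ elsewhere. Then $v_\eps\in C^\infty(\overline{\BB},\S)$, so $\psi_\eps=v_\eps|_{\S}$ belongs to $\cS$.

In the variable $x$ we have $|\nabla v_\eps|=|\nabla H|$ and $\bigl|\Delta v_\eps+|\nabla v_\eps|^2v_\eps\bigr|=|\Delta H|$. Since $h$ is harmonic, \eqref{h1} yields
\begin{gather*}
y_3|\nabla_yH|\le\frac{\kappa_0}4+C\frac\ell\eps,\\
y_3^{4/3}\bigl(|\Delta_yH|+|\nabla_yH|\bigr)\le C\eps^{-2}y_3^{1/3}\min\{1,\ell/y_3\}\le C\eps^{-2}\ell^{1/3}=C\eps .
\end{gather*}
By \eqref{coord} and Lemma~\ref{correct}, for small $\eps$ the minimizer for $\psi_\eps$ is unique and smooth.

\smallskip\noindent\textsc{Step 3. The boundary values.}
The part of $Q$ where $\chi\ne1$ has area at most $C\eps$. On the rest of $Q$ we have $|\psi_\eps-\vp_n|=|e^{ih(y_1/\ell,\eps)}-e^{i\lambda}|$. By \eqref{h2} and periodicity,
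\[
\|\psi_\eps-\vp_n\|_{L^1}\le C\eps^\alpha .
\]
By \eqref{h1}, $|\nabla_T\psi_\eps|\le C/(\ell\eps)=C\eps^{-10}$. Therefore \eqref{interp} gives
\[
\|\psi_\eps-\vp_n\|_{W^{\sigma,1}}\le C\eps^{\alpha(1-\sigma)-10\sigma}.
\]
Since $\sigma<\sigma_0$, the exponent is positive, and $\psi_\eps\to\vp_n$ in $W^{\sigma,1}$ as $\eps\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAN} A.~B. Aleksandrov, J.~M. Anderson and A.~Nicolau, \emph{Inner functions, Bloch spaces and symmetric measures}, Proc. London Math. Soc. 79 (1999), 318--352.

\bibitem{AL} F.~J. Almgren, Jr. and E.~H. Lieb, \emph{Singularities of energy minimizing maps from the ball to the sphere: examples, counterexamples, and bounds}, Ann. of Math. 128 (1988), 483--530.

\bibitem{BBC} F.~Bethuel, H.~Brezis and J.-M. Coron, \emph{Relaxed energies for harmonic maps}, in: Variational methods (Paris, 1988), Birkh\"auser, 1990, 37--52.

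\bibitem{BZ} F.~Bethuel and X.~Zheng, \emph{Density of smooth functions between two manifolds in Sobolev spaces}, J. Funct. Anal. 80 (1988), 60--75.

\bibitem{BM} H.~Brezis and P.~Mironescu, \emph{Gagliardo--Nirenberg inequalities and non-inequalities: the full story}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1355--1376.

\bibitem{DM} A.~Detaille and K.~Mazowiecka, \emph{Generic non-uniqueness of minimizing harmonic maps from a ball to a sphere}, arXiv:2403.12662.

\bibitem{Esc} M.~Escobedo, \emph{Some remarks on the density of regular mappings in Sobolev classes of $S^M$-valued functions}, Rev. Mat. Univ. Complut. Madrid 1 (1988), 127--144.

\bibitem{HKL} R.~Hardt, D.~Kinderlehrer and F.-H. Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 297--322.

\bibitem{HL} R.~Hardt and F.-H. Lin, \emph{A remark on $H^1$ mappings}, Manuscripta Math. 56 (1986), 1--10.

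\bibitem{HL2} R.~Hardt and F.-H. Lin, \emph{Stability of singularities of minimizing harmonic maps}, J. Differential Geom. 29 (1989), 113--123.

\bibitem{IN} O.~Ivrii and A.~Nicolau, \emph{Analytic mappings of the unit disk with bounded compression}, arXiv:2507.15200.

\bibitem{JK} W.~J\"ager and H.~Kaul, \emph{Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems}, J. Reine Angew. Math. 343 (1983), 146--161.

\bibitem{LiS} S.~Li, \emph{Stability of minimising harmonic maps under $W^{1,p}$ perturbations of boundary data: $p\ge2$}, J. Differential Equations 296 (2021), 279--298.

\bibitem{LiX} X.~Li, \emph{Isolated singularities of harmonic maps with generic boundary data}, arXiv:2609.29994.

\bibitem{MMS} K.~Mazowiecka, M.~Mi\'skiewicz and A.~Schikorra, \emph{On the size of the singular set of minimizing harmonic maps}, Mem. Amer. Math. Soc.; arXiv:1811.00515.

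\bibitem{MS} K.~Mazowiecka and P.~Strzelecki, \emph{The Lavrentiev gap phenomenon for harmonic maps into spheres holds on a dense set of zero degree boundary data}, Adv. Calc. Var. 10 (2017), 303--314; arXiv:1406.0601.

\bibitem{Mu} D.~Mucci, \emph{Strong density results in trace spaces of maps between manifolds}, Manuscripta Math. 128 (2009), 421--441.

\bibitem{SU1} R.~Schoen and K.~Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. 17 (1982), 307--335.

\bibitem{SU2} R.~Schoen and K.~Uhlenbeck, \emph{Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

\end{thebibliography}

\end{document}
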